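\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{obs}[theorem]{Observation}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\sign}{sign}

\title{A Subquadratic Bound on the Non-Simplicial Facets\\
of 4-Polytopes by Combinatorial Lifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We ask how many facets of a convex $4$-polytope with $n$ vertices can
  fail to be tetrahedra. We prove that there are $o(n^2)$ of them, as
  conjectured by Erickson, although the same statement is false for
  polyhedral $3$-spheres. The proof attaches two auxiliary vertices to
  every vertex, so that certain orientation predicates factor, and then
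  exhibits a forbidden pattern of three triangles. It also shows that all
  but $o(n^2)$ edges of a $4$-polytope lie in exactly four facets.
\end{abstract}

\section{Introduction}

Consider a convex polytope of dimension $4$ with $n$ vertices. It can have
about $n^2/2$ facets, as the cyclic polytope shows, and in that example
every facet is a simplex. Call a facet \emph{degenerate} if it is not a
simplex. Each degenerate facet puts five vertices on a common supporting
hyperplane, and one may wonder whether such a coincidence can occur
quadratically often.

In every odd dimension, the number of degenerate facets can have the same
order as the maximum number of facets~\cite{Eri}. Erickson~\cite{Eri}
conjectured that dimension $4$ is different: neither a $4$-polytope nor a
polyhedral $3$-sphere should have $\Omega(n^2)$ degenerate facets. Nevo,
Santos and Wilson~\cite{NSW} refuted the conjecture for spheres and left it
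open for polytopes. We prove it for polytopes, by turning it into a
combinatorial question on signs.

\subparagraph{Conventions.}

Polytopes are convex. We write $f_i$ for the number of $i$-dimensional
faces and $|F|$ for the number of vertices of a face $F$. Two vertices are
\emph{neighbors} if they span an edge, and a \emph{triangle} is a face with
three vertices. The $o(n^2)$ terms in our theorems are uniform over all
polytopes with $n$ vertices.

\subsection{Contributions}

We first describe the method, then what it proves.

\subparagraph{Combinatorial lifting.}

Goaoc, Holmsen and Nicaud~\cite{GHN} studied disjoint triangles with
vertices on three skew lines. They adjoin two companions to each variable,
namely its images under a M\"obius map of order three. Their orientation
predicates then become products of comparisons, and non-realizability can
be traced to small forbidden patterns.

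Our argument has a similar shape, for the vertices of an arbitrary $4$-polytope.
No map provides the companions here, so we look for them in the polytope
itself. We lift each vertex $v$ to a triple $(v^-,v,v^+)$ of vertices that
most other vertices cannot distinguish from three collinear points
(Proposition~\ref{p:tags}). The orientations that we need then factor as
\[ [a,a',b,b^+,w]=\alpha\cdot\varepsilon_{ab}, \]
where $\alpha$ compares $a$ with $a'$, and $\varepsilon_{ab}$ is a sign
attached to the edge $ab$.

\subparagraph{A forbidden pattern.}

This factorization is incompatible with a certain pattern of three
triangles that pairwise share a vertex. We show that the pattern occurs in
any quadratic family of edge-disjoint triangles. Let $\tau(n)$ denote the
largest number of pairwise edge-disjoint triangles of a polytope in $\R^4$
with at most $n$ vertices.

\begin{theorem}\label{t:triangles}
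  We have $\tau(n)=o(n^2)$.
\end{theorem}

\subparagraph{New geometric results.}

From Theorem~\ref{t:triangles} we obtain Erickson's conjecture, in a
slightly stronger form.

\begin{theorem}\label{t:erickson}
  A $4$-polytope with $n$ vertices has $o(n^2)$ degenerate facets.
  Moreover, the sum of $|F|$ over its degenerate facets $F$ is $o(n^2)$.
\end{theorem}

\noindent
By the usual lifting to a paraboloid, the Delaunay subdivision of $n$ points
in $\R^3$ therefore has $o(n^2)$ three-dimensional cells other than
tetrahedra. We can also describe the typical edge of any $4$-polytope of
quadratic complexity.

\begin{theorem}\label{t:edges}
  In a $4$-polytope with $n$ vertices, all but $o(n^2)$ edges lie in exactly
  four facets, all of them tetrahedra. Moreover, $f_1=f_3+o(n^2)$ and
  $f_2=2f_3+o(n^2)$.
\end{theorem}

\noindent
Dually, all but $o(n^2)$ two-dimensional faces of a $4$-polytope with $n$
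facets are quadrilaterals. Our proof uses the triangle removal lemma and
does not give a bound of the form $O(n^{2-c})$. We leave open whether such a
bound holds, and what happens in higher even dimensions.

\subsection{Discussion and related work}

\subparagraph{Degenerate facets.}

Erickson's motivation was algorithmic. He built $d$-polytopes with
$\Omega(n^{\lceil d/2\rceil-1})$ degenerate facets, and used them to bound
from below the number of orientation tests needed to decide whether a convex
hull is simplicial~\cite{Eri}. Theorem~\ref{t:erickson} shows that counting
degenerate facets cannot give a quadratic lower bound in $\R^4$.

On the side of constructions, the neighborly cubical $4$-polytopes of Joswig
and Ziegler~\cite{JZ} have $\Theta(n\log n)$ degenerate facets. The work
closest to ours is that of Nevo, Santos and Wilson~\cite{NSW}, who found
$4$-polytopes with $\Theta(n^{3/2})$ bipyramids among their facets.
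Answering a question of Ziegler, they also found simplicial $4$-polytopes
with $\Theta(n^{3/2})$ edges that lie in three facets. We know of no earlier
subquadratic upper bound for either quantity.

\subparagraph{Polytopes and spheres.}

The polyhedral spheres of~\cite{NSW} have $\Omega(n^2)$ bipyramids, so no
purely topological argument can prove Theorem~\ref{t:erickson}. Brinkmann
and Ziegler~\cite{BZ} showed, by enumerating small cases, that $3$-spheres
and $4$-polytopes do not have the same $f$-vectors. Theorem~\ref{t:edges}
separates them at the quadratic scale, since the spheres of~\cite{NSW}
satisfy $f_2-2f_3=\Omega(n^2)$.

\subparagraph{Forbidden patterns.}

Our proof resembles~\cite{GHN} in lifting, factoring and excluding a
pattern, but we use none of its statements. The pattern itself is the
configuration of three triples on six points of Ruzsa and
Szemer\'edi~\cite{RS}. Tiskin~\cite{Tis} and Loh~\cite{Loh} used their
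theorem to bound systems of triples that are monotone for three given linear
orders. Our last step is of the same kind, and most of our work goes into
finding a substitute for these orders. The minimax argument of
Section~\ref{s:lift} is modeled on the reweighting technique for spanning
trees of low crossing number~\cite{CW}. The use of rapidly growing scales in
Sections~\ref{s:factor} and~\ref{s:pattern} is familiar from the strong
regularity lemma~\cite{AFKS}.

\section{Planar views}\label{s:views}

\subparagraph{General position.}

If a face is a simplex, then its vertices are affinely independent, and some
affine function vanishes on them and is positive at all other vertices. Such
a face survives any small perturbation of the vertices. To prove
Theorem~\ref{t:triangles} we may thus assume general position.

Until the end of Section~\ref{s:pattern}, $V$ is the set of $n$ vertices of
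a $4$-polytope, no five of them on a hyperplane. We identify $v\in V$ with
$(v,1)\in\R^5$, and for vectors of $\R^5$ we put
\[ [v_1,\dots,v_5]=\sign\det(v_1,\dots,v_5). \]
Note that $[u,p,v,q,w]=[v,q,u,p,w]$. For a face with vertex set $F$, we let
$h_F$ be a linear form on $\R^5$ that vanishes on $F$ and is positive on
$V\setminus F$.

\subparagraph{Views and sides.}

Let $W$ be a set of at least three vertices and let $v,p\in\R^5$. The
\emph{view of $W$ from $vp$} is the map $(x,y,z)\mapsto[v,p,x,y,z]$ on
$W^3$. For a list $W$, possibly with repetitions, we regard the view as a
map on triples of positions. The views from $vp$ and from $pv$ are opposite.

A view of a set is \emph{proper} if it is nonzero on all triples of distinct
vertices. This holds whenever $v$ and $p$ are distinct vertices outside $W$.
In a proper view, a pair $xy$ of distinct elements of $W$ is a \emph{side} if
$[v,p,x,y,w]$ is the same for all $w\in W\setminus\{x,y\}$.

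Suppose that there is a side $xy$. By perturbing the form
$\pm\det(v,p,x,y,\cdot)$, we see that the image of $W$ in the
three-dimensional space $\R^5/\langle v,p\rangle$ lies in an open halfspace.
After positive rescalings, it becomes a planar point set with no three points
collinear. The view records the orientations of its triples, and the sides
are the edges of its convex hull. We use this planar language freely.

If $xy$ is a side of $W$ from both $vp$ and $vq$, its \emph{relative sign} is
$[v,p,x,y,w]\,[v,q,x,y,w]$. It depends neither on $w\in W\setminus\{x,y\}$
nor on the order of $x$ and $y$.

\begin{obs}\label{o:path}
  The relative sign is constant along any path of sides common to the two
  views.
\end{obs}
\begin{proof}
  Consecutive sides $xy$ and $yz$ both have relative sign
  $[v,p,x,y,z]\,[v,q,x,y,z]$.
\end{proof}

\subparagraph{Straddling.}

A pair $(p,q)$ of vertices \emph{straddles} a vertex $v$ \emph{over} $W$ if
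the views of $W$ from $vp$ and from $vq$ are proper and opposite. In that
case $v,p,q$ are distinct and lie outside $W$.

\begin{lemma}\label{l:slide}
  Suppose that $(p,q)$ straddles $v$ over $W$.
  \begin{enumerate}
  \item[(i)] Let $h$ be a linear form positive at $p$ and $q$, and put
    $e=h(p)\,q-h(q)\,p$. Then $h(e)=0$, and $W$ has the same view from $ve$
    as from $vq$.
  \item[(ii)] Let $x,y\in W$ and $r\in V$. If $xy$ is a side of
    $W\cup\{p,q\}$ from $vr$, then it is a side of $W$ from $vq$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For (i), expand $\det(v,e,x,y,z)$ into two terms. Both have sign
  $[v,q,x,y,z]$.

  For (ii), apply (i) to $h=\pm\det(v,r,x,y,\cdot)$, with the sign that makes
  $h$ positive on $(W\cup\{p,q\})\setminus\{x,y\}$. The view from $ve$ is
  proper, so $v,e,x,y$ are independent and span $\ker h$. Hence
  $\det(v,e,x,y,\cdot)$ is a nonzero multiple of $h$. So $xy$ is a side from
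  $ve$, and therefore from $vq$.
\end{proof}

\section{Combinatorial lifting}\label{s:lift}

\subparagraph{Definitions.}

A \emph{tagging} assigns to every $v\in V$ two vertices $v^-,v^+\in V$, its
\emph{tags}. A list of at least two vertices is \emph{well tagged} if its
entries and their tags are pairwise distinct and, for every entry $v$, the
pair $(v^-,v^+)$ straddles $v$ over the set formed by the other entries and
their tags. This property passes to sublists. For a set or list $S$ of
vertices, $S^+$ consists of the vertices $x$ and $x^+$ for $x\in S$.

\subparagraph{Existence of tags.}

We use the $\epsilon$-net theorem~\cite{HW}. It states that for all $D$ and
$\epsilon>0$ there is an $M$ with the following property. For any family of
events of VC-dimension at most $D$ in a finite probability space, $M$
independent samples meet all events of the family of measure greater than
$\epsilon$, with probability at least $1-\epsilon$.

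\begin{proposition}\label{p:tags}
  For all $k\ge2$ and $\eta>0$ there is an $n_0$ such that the following
  holds if $n\ge n_0$. There is a random tagging for which a list of $k$
  uniformly random vertices, independent of each other and of the tagging,
  is well tagged with probability at least $1-\eta$.
\end{proposition}
\begin{proof}
  Put $\epsilon=\eta/(4k)$ and let $\mathcal W$ be the family of $3k$-element
  subsets of $V$. Say that $v$ \emph{fails} on $W\in\mathcal W$ if its tags do
  not straddle it over $W$. We first fix a probability distribution $\pi$ on
  $\mathcal W$. We construct a tagging for which a uniformly random vertex
  fails on a $\pi$-random set with probability at most $3\epsilon$.

  For a vertex $v$, consider the events
  \[ R^v_{p,q}=\{W\in\mathcal W:\ (p,q)\text{ does not straddle $v$ over }W\},
     \qquad p,q\in V. \]
  Given $M$ members of $\mathcal W$, those that belong to $R^v_{p,q}$ are
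  determined by the positions of $p$ and $q$ relative to at most
  $M\binom{3k}{3}$ hyperplanes of $\R^4$. There are $O_k(M^8)$ possibilities,
  so for each $v$ the VC-dimension of this family is bounded in terms of $k$.
  By the $\epsilon$-net theorem and averaging, there are sets
  $W_1,\dots,W_M$, with $M=M(k,\epsilon)$, such that for all but $\epsilon n$
  vertices $v$, every $R^v_{p,q}$ containing no $W_i$ has measure at most
  $\epsilon$.

  Let $U=W_1\cup\dots\cup W_M$. Order arbitrarily the vertices outside $U$
  that no pair straddles over $U$, and color each pair $x<y$ of them by the
  view of $U$ from $xy$. If $p<v<q$ were monochromatic, then $(p,q)$ would
  straddle $v$ over $U$. By Ramsey's theorem, the number of these vertices is
  thus bounded in terms of $k$ and $\epsilon$. So for large $n$, all but
  $\epsilon n$ vertices can be given tags that straddle them over $U$. Tag
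  the others arbitrarily. The failure probability is at most $3\epsilon$.

  By the minimax theorem, there is therefore a random tagging such that
  \begin{equation}\label{e:minimax}
    \frac1n\sum_{v\in V}\Pr[v\text{ fails on }W]\le3\epsilon
    \qquad\text{for every }W\in\mathcal W.
  \end{equation}
  This involves only the distribution of each pair $(v^-,v^+)$ separately, so
  we may take the pairs of different vertices to be independent.

  Now draw $v_1,\dots,v_k$. Fix $i$, condition on the entries other than
  $v_i$ and on their tags, and extend the set they form to some
  $W\in\mathcal W$. By independence and~\eqref{e:minimax}, the probability
  that $v_i$ differs from the other entries and fails on $W$ is at most
  $3\epsilon$. If the entries are distinct and none fails, then the list is
  well tagged. This has probability at least $1-3k\epsilon-k^2/n\ge1-\eta$.
\end{proof}

\subparagraph{Lifted edges and triangles.}

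We now examine the faces through a vertex $v$ in the view from $vv^+$.

\begin{lemma}\label{l:edge}
  Let $(v,S)$ be a well tagged list with $|S|\ge2$. For every neighbor
  $u\in S$ of $v$, the pair $uu^+$ is a side of $S^+$ from $vv^+$. In
  particular, the neighbors of $v$ in $S$ are in convex position in that view.
\end{lemma}
\begin{proof}
  The form $h=h_{\{u,v\}}$ is positive at the tags of $u$ and $v$. Put
  \[ e_u=h(u^-)\,u^+-h(u^+)\,u^-,\qquad e_v=h(v^-)\,v^+-h(v^+)\,v^-. \]
  For $w\in S^+\setminus\{u,u^+\}$, expand $\det(v,e_v,u,e_u,w)$ into four
  terms. Since the list is well tagged, each has sign
  $[v,v^+,u,u^+,w]\ne0$. Thus $v,e_v,u,e_u$ are independent and span
  $\ker h$. So $\det(v,e_v,u,e_u,\cdot)$ is a nonzero multiple of $h$, and its
  sign at $w$ does not depend on $w$.
\end{proof}

Let $T=\{v,a,b\}$ be a triangle. A pair of vertices $x,y$ \emph{splits $T$ at
$v$} if both are neighbors of $v$ and
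\[ [v,v^+,a,x,y]\ne[v,v^+,b,x,y]. \]
In the next lemma, $a$ and $b$ need not belong to a common well tagged list.
This matters because, in our application, $v$ and $a$ determine $b$.

\begin{lemma}\label{l:triangle}
  Let $T=\{v,a,b\}$ be a triangle and let $Y$ be a list such that $(v,a,Y)$
  and $(v,b,Y)$ are well tagged. Then at most $|Y|$ unordered pairs from $Y$
  split $T$ at $v$.
\end{lemma}
\begin{proof}
  We may assume that $Y$ consists of neighbors of $v$ and that $|Y|\ge3$. Let
  $h=h_T$, which is positive on $Y$ and at the tags of $v$, and put
  $e=h(v^-)\,v^+-h(v^+)\,v^-$. By Lemma~\ref{l:slide}(i), each of
  $Y\cup\{a\}$ and $Y\cup\{b\}$ has the same view from $ve$ as from $vv^+$.
  By Lemma~\ref{l:edge}, each is a convex polygon in that view. We work in
  $Q=\R^5/\langle v,e\rangle$, on which $h$ is well defined.

  For a side $s$ of $Y$, let $g_s$ be a linear form on $Q$ that vanishes on
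  $s$ and is positive on the rest of $Y$. As $Y\cup\{a\}$ is a convex polygon,
  $g_s(a)>0$ for all sides $s$ except one, say $s_a$. Define $s_b$ likewise.
  Call an element of $Y$ \emph{free} if it lies on a side other than $s_a$
  and $s_b$. At most one element is not free, so it suffices to show that two
  free elements $x,y$ cannot split $T$ at $v$.

  If they do, then $a$ and $b$ lie on opposite sides of the plane of $Q$
  spanned by $x$ and $y$. Hence, in $Q$,
  \[ \lambda a+\mu b=\xi x+\zeta y\qquad\text{for some }\lambda,\mu>0
     \text{ and }\xi,\zeta\in\R. \]
  Apply $g_s$ for a side $s\notin\{s_a,s_b\}$ through $x$. This gives
  $\zeta g_s(y)>0$, so $\zeta>0$. Similarly $\xi>0$. Applying $h$ now gives
  $0=\xi h(x)+\zeta h(y)>0$, a contradiction.
\end{proof}

\section{Geometric interpretation of the lifting}

This section is informal, and the proofs do not depend on it.

\subparagraph{Tags as tangents.}

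For points on the moment curve, the natural tags of $v$ are its predecessor
and its successor. The line $vv^+$ is then nearly tangent to the curve, and
the projection from a tangent line maps the curve to a conic.
Proposition~\ref{p:tags} and Lemma~\ref{l:edge} say that a typical vertex of
any large $4$-polytope has such a tangent, from which its typical neighbors
appear on a convex curve. Lemma~\ref{l:triangle} says that the other two
vertices of a triangle through $v$ appear at almost the same place on that
curve.

\subparagraph{The parity obstruction.}

Imagine three arcs $A$, $B$, $C$ carrying many triangles, each with one
vertex on every arc. Seen from a tangent of $C$, the arcs $A$ and $B$
overlap, and the triangles through a point of $C$ match them monotonically.
The symmetry $[a,a^+,b,b^+,w]=[b,b^+,a,a^+,w]$ lets us orient the arcs so
that all three kinds of matchings are increasing. Three triangles $a'bc$,
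$ab'c$ and $abc'$ would then force the comparisons of $a$ with $a'$, of $b$
with $b'$ and of $c$ with $c'$ to have pairwise different outcomes. This is
impossible.

In general the vertices do not lie on arcs, and two neighbors of $a$ may
disagree on how $a$ compares with $a'$. The next section limits such
disagreements.

\section{Factoring the orientations}\label{s:factor}

Fix a well tagged list $(v,S,Z_1,\dots,Z_m)$, where $S$ and the $Z_t$ are
lists and $|S|\ge2$. For $1\le t\le m+1$, put
\[ W_t=S^+\cup Z_1\cup\dots\cup Z_{t-1}. \]
Let $N$ be the set of neighbors of $v$ in $S$. By Lemma~\ref{l:edge}, $xx^+$
is a side of $W_{m+1}$ from $vv^+$ for every $x\in N$, so $N$ has a
counterclockwise cyclic order. If $|N|\ge2$, the \emph{successor} of $x$ is
the unique $r\in N\setminus\{x\}$ such that
\begin{equation}\label{e:succ}
  [v,v^+,x,r,y]=1\qquad\text{for all }y\in N\setminus\{x,r\}.
\end{equation}

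A vertex $q\in Z_t$ is a \emph{pole of level $t$} if it has a \emph{partner}
$p\in Z_t$ such that $(p,q)$ straddles $v$ over $W_t$. For such a pole and
every $x\in N$, Lemma~\ref{l:slide}(ii) shows that $xx^+$ is a side of $W_t$
from $vq$. Let $\sigma_q(x)$ be its relative sign, so that
\begin{equation}\label{e:sigma}
  [v,q,x,x^+,w]=\sigma_q(x)\,[v,v^+,x,x^+,w]
  \qquad\text{for all }w\in W_t\setminus\{x,x^+\}.
\end{equation}
We call $x\in N$ \emph{unstable at level $t$} if it has a successor $r$ and
$\sigma_q(x)\ne\sigma_q(r)$ for some pole $q$ of level $t$.

\begin{proposition}\label{p:stable}
  There are at most $|S|+2m$ pairs $(x,t)$ such that $x$ is unstable at
  level~$t$.
\end{proposition}
\begin{proof}
  We may assume that $|N|\ge2$. We prove two claims.

  \medskip\noindent
  \emph{Claim 1. For every pole $q$, the function $\sigma_q$ changes sign at
  most twice around $N$.}

  Let $p$ be a partner of $q$, and consider the boundary of the convex hull of
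  $N^+\cup\{p,q\}$ in the view from $vv^+$. It contains the sides $xx^+$, in
  the cyclic order of $N$. Deleting $p$ and $q$ from it leaves at most two
  connected pieces. By Lemma~\ref{l:slide}(ii), the sides in these pieces are
  also sides of $N^+$ from $vq$. By Observation~\ref{o:path}, $\sigma_q$ is
  constant on each piece.

  \medskip\noindent
  \emph{Claim 2. If $q$ and $q'$ are poles of levels $t<t'$ and neither
  $\sigma_q$ nor $\sigma_{q'}$ is constant, then $\sigma_{q'}=\pm\sigma_q$.}

  Otherwise $(\sigma_q,\sigma_{q'})$ takes at least three values on $N$, and we
  can choose $x_1,x_2,x_3\in N$ with
  \[ \sigma_q(x_1)=\sigma_q(x_2)\ne\sigma_q(x_3),\qquad
     \sigma_{q'}(x_1)=\sigma_{q'}(x_3)\ne\sigma_{q'}(x_2). \]
  Let $W=\{x_1,x_2,x_3\}^+$. From each of $vv^+$, $vq$ and $vq'$, the set $W$
  is a convex hexagon with the three pairs $x_ix_i^+$ among its sides. Denote
  these hexagons, as undirected cycles on $W$, by $H_0$, $H$ and $H'$. Call
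  their other sides \emph{connectors}.

  Any two of the three hexagons share a connector. Indeed, let $p$ be a
  partner of $q$ and let $r\in\{v^+,q'\}$. Since $p,q\in W_{t'}$, the three
  pairs $x_ix_i^+$ are sides of $W\cup\{p,q\}$ from $vr$. They are joined by
  three boundary arcs, one of which contains neither $p$ nor $q$. That arc is
  a single side, hence a connector of $W$ from $vr$. By
  Lemma~\ref{l:slide}(ii) it is also a connector of $H$. This handles the
  pairs $H_0,H$ and $H',H$. The same argument, with $q'$ in place of $q$ and
  $r=v^+$, handles $H_0,H'$.

  Two hexagons that share a connector share a path through two of the pairs
  $x_ix_i^+$. So they are equal, or they differ by exchanging the two points
  of the third pair. By Observation~\ref{o:path} and the values of
  $\sigma_q$, the hexagons $H_0$ and $H$ are different, and that path goes
  through the first two pairs. Thus $H$ is obtained from $H_0$ by exchanging
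  $x_3$ and $x_3^+$. Likewise, $H'$ is obtained from $H_0$ by exchanging $x_2$
  and $x_2^+$. So $H'$ is obtained from $H$ by making both exchanges. Every
  connector has an endpoint in the second or third pair, so $H$ and $H'$
  share no connector. This contradiction proves Claim~2.

  \medskip
  If every $\sigma_q$ is constant, nothing is unstable. Otherwise, take a
  pole $q$ with $\sigma_q$ not constant and with level $t_0$ as small as
  possible. No element is unstable at a level below $t_0$, and at most $|S|$
  are at level $t_0$. By the two claims, at most two are at each higher level.
\end{proof}

\section{The forbidden pattern}\label{s:pattern}

We now prove Theorem~\ref{t:triangles}. Suppose that it fails. Then for some
fixed $\delta\in(0,1)$ and arbitrarily large $n$, there is a polytope as in
Section~\ref{s:views} with a family $\T$ of at least $\delta n^2$
edge-disjoint triangles. We order the vertices of each triangle arbitrarily,
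so that $\T\subseteq V^3$.

\subsection{Outline}

A \emph{corner} of a family $\mathcal S\subseteq\T$ is a triple
$(a,b,c)\in V^3$ for which there are $a',b',c'$ with
\[ (a',b,c),\quad(a,b',c),\quad(a,b,c')\ \in\ \mathcal S. \]
The triangle removal lemma~\cite{RS,Fox}, applied to the tripartite graph that
$\mathcal S$ defines on three copies of $V$, gives the following: for every
$\theta>0$ there is a $\rho(\theta)>0$ such that $\mathcal S$ has at least
$\rho(\theta)n^3$ corners whenever $|\mathcal S|\ge\theta n^2$.

We color half of the triangles with boundedly many colors, using random
reference vertices. A large color class has many corners. We discard those on
which the lifting misbehaves, and show that a remaining corner is
contradictory.

\subsection{Description}

\subparagraph{Parameters.}

Put $m=\lceil100/\delta\rceil$. For $t=1,\dots,m$ in turn, define
\[ \ell_t=2m+2+\sum_{s<t}z_s,\quad D_t=3^{\ell_t^3},\quad
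   K_t=m^32^{6D_t},\quad \rho_t=\rho\Bigl(\frac{\delta}{2K_t}\Bigr),\quad
   z_t=\Bigl\lceil\frac{100D_t}{\rho_t}\Bigr\rceil . \]
These numbers depend only on $\delta$.

Apply Proposition~\ref{p:tags} with $\eta=1/k$ and with $k$ tending to
infinity slowly enough with $n$. We obtain a random tagging for which a random
list of any fixed length is well tagged with probability $1-o(1)$.
Independently of it, draw a list $X$ of $m$ vertices, lists $Z_1,\dots,Z_m$ of
$z_1,\dots,z_m$ vertices, and a level $t\in\{1,\dots,m\}$. All these choices
are uniform and independent.

Let $T$ be a uniformly random element of $\T$, independent of everything else.
Since the triangles are edge-disjoint, we have:
\begin{itemize}
\item[($*$)] The pair of vertices in two given positions of $T$ takes each
  value with probability at most $1/(\delta n^2)$. Substituting it for two
  independent uniform vertices therefore multiplies the probability of any
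  event by at most $1/\delta$.
\end{itemize}

\subparagraph{Splitting is rare.}

For two further independent uniform vertices $x$ and $y$, we claim that
\begin{equation}\label{e:split}
  \Pr[\,x,y\text{ split $T$ at one of its vertices}\,]=o(1).
\end{equation}
Indeed, fix $j\ge2$ and draw a list $Y$ of $j$ vertices. By ($*$), with
probability $1-o(1)$, any two vertices of $T$ form a well tagged list with $Y$.
In that case, by Lemma~\ref{l:triangle}, at most $3j$ of the $\binom j2$ pairs
from $Y$ split $T$. The probability in~\eqref{e:split} is thus at most
$6/(j-1)+o(1)$, and $j$ is arbitrary.

\subparagraph{Good triangles.}

An ordered pair $(v,u)$ of neighbors is \emph{good} if
\begin{enumerate}
\item[(a)] the list $(v,u,X,Z_1,\dots,Z_m)$ is well tagged,
\item[(b)] $v$ has a neighbor in $X$, and
\item[(c)] in the setting of Section~\ref{s:factor} with $S=(u,X)$, the vertex
  $u$ is not unstable at level $t$.
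\end{enumerate}
We then write $r(v,u)\in X$ for the successor of $u$ in that setting.

Let $v$ and $u$ be independent and uniform. Condition (a) fails with
probability $o(1)$. The $m+1$ entries of $(u,X)$ play symmetric roles, so the
probability that $u$ is a neighbor of $v$ while (b) fails is at most
$1/(m+1)$. By the same symmetry and Proposition~\ref{p:stable}, the
probability that (a) holds and $u$ is unstable at level $t$ is at most
$\frac{3m+1}{(m+1)m}\le\frac3m$. Hence $(v,u)$ is a pair of neighbors that is
not good with probability at most $4/m+o(1)$.

A triangle is \emph{good} if its six ordered pairs of vertices are good and
$r(v,u)=r(v,u')$ for every labeling $v,u,u'$ of its vertices. When the six
pairs are good, \eqref{e:succ} shows that these equalities hold as soon as no
pair from $X$ splits the triangle. By ($*$) and~\eqref{e:split},
\begin{equation}\label{e:good}
  \Pr[T\text{ is not good}]\le\frac{24}{m\delta}+o(1)\le0.24+o(1).
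\end{equation}

\subparagraph{Recorded views.}

For $u\in V$, let $W(u)$ be the list $(u,u^+,X^+,Z_1,\dots,Z_{t-1})$. It has
length $\ell_t$, so it has at most $D_t$ views. Put
\[ E(v,u)=\{\text{view of $W(u)$ from $vq$}\ :\ q\in Z_t\}. \]
A triple $(v,v',u)\in V^3$ is \emph{missed} if the view of $W(u)$ from $vv'$
is not in $E(v,u)$. Let $v'$ be uniform, and condition on everything except
$v'$ and $Z_t$. A view that occurs for a fraction $\lambda$ of the vertices
$v'$ contributes $\lambda(1-\lambda)^{z_t}\le1/z_t$ to the probability that
$(v,v',u)$ is missed. So, given $t$, the expected number of missed triples is
at most $D_tn^3/z_t\le\rho_tn^3/100$.

\subparagraph{Fixing the random choices.}

Consider the following three properties.
\begin{enumerate}
\item[(1)] At least half of the triangles of $\T$ are good.
\item[(2)] At most $\rho_tn^3/25$ triples are missed.
\item[(3)] There are at most $\rho_tn^3/25$ pairs $(T,y)\in\T\times V$ such
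  that, for some $x\in X$, the pair $x,y$ splits $T$ at one of its vertices.
\end{enumerate}
By Markov's inequality, using~\eqref{e:good} for (1) and~\eqref{e:split} for
(3), they fail with probability at most $0.48+o(1)$, $0.25$ and $o(1)$
respectively. For large $n$ we can therefore fix the tagging, the lists and
the level so that all three hold.

\subparagraph{Choosing a corner.}

The \emph{color} of a good triangle $(v_1,v_2,v_3)$ records $r(v_i,v_j)$ and
$E(v_i,v_j)$ for all $i\ne j$. Since $r(v_i,v_j)$ does not depend on $j$,
there are at most $K_t$ colors. Some color class has at least
$\delta n^2/(2K_t)$ triangles, and hence at least $\rho_tn^3$ corners.

Take such a corner $(a,b,c)$, with its triangles $(a',b,c)$, $(a,b',c)$ and
$(a,b,c')$. We discard it if
\begin{itemize}
\item one of $(a,a',b)$, $(a',a,b)$, $(a,a',c)$, $(a',a,c)$ is missed, or
\item one of the pairs $\bigl((a,b,c'),b'\bigr)$ and
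  $\bigl((a,b',c),c'\bigr)$ is counted in (3),
\end{itemize}
or if the same happens after a cyclic shift of the roles of $a$, $b$ and $c$.
This makes $18$ conditions. In each of them, the listed object determines the
corner, because two vertices determine a triangle of $\T$. For instance, $a'$
and $b$ determine $c$, and so do $a$ and $b'$. By (2) and (3), we discard at
most $18\rho_tn^3/25$ corners. Fix a corner that remains.

\subsection{The contradiction}

For distinct $u,v\in\{a,b,c\}$, the pair $(v,u)$ lies in a good triangle and is
therefore good. By Lemma~\ref{l:edge}, the sign
\[ \varepsilon_{uv}=[v,v^+,u,u^+,w]\in\{-1,1\} \]
does not depend on $w\in X$. Moreover, $\varepsilon_{uv}=\varepsilon_{vu}$.

\begin{lemma}\label{l:factor}
  There is a sign $\alpha\in\{-1,1\}$ such that for all $w\in X$,
  \[ [a,a',b,b^+,w]=\alpha\,\varepsilon_{ab}\qquad\text{and}\qquad
     [a,a',c,c^+,w]=\alpha\,\varepsilon_{ac}. \]
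\end{lemma}
\begin{proof}
  The triangles $(a,b,c')$ and $(a,b',c)$ are good and have the same color, so
  $r(a,b)=r(a,c)$. Call this vertex $r$, fix $w_0\in X\setminus\{r\}$, and put
  \[ \alpha=[a,a',r,r^+,w_0]\,[a,a^+,r,r^+,w_0]. \]
  As $(a,a',b)$ and $(a',a,b)$ are not missed, the view of $W(b)$ from $aa'$
  lies in $E(a,b)$, and its opposite lies in $E(a',b)$. The triangles
  $(a,b,c')$ and $(a',b,c)$ have the same color, so $E(a',b)=E(a,b)$. Hence
  there are $q,p\in Z_t$ such that the view of $W(b)$ from $aq$ equals the view
  from $aa'$, and the view from $ap$ is its opposite. These views are proper by
  condition~(a).

  Thus $q$ is a pole of level $t$ for $v=a$ and $S=(b,X)$. Condition~(c) gives
  $\sigma_q(b)=\sigma_q(r)$. Since the views from $aq$ and $aa'$ agree, we have
  $\sigma_q(r)=\alpha$, so $\alpha\ne0$, and~\eqref{e:sigma} gives the first
  identity. The second follows in the same way from the triangles $(a,b',c)$
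  and $(a',b,c)$, with the same $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:triangles}]
  Let $\beta$ and $\gamma$ be the signs that Lemma~\ref{l:factor} provides, by
  symmetry, for $(b,b')$ and $(c,c')$. Let $w\in X$ be a neighbor of $a$. The
  vertices $b'$ and $c'$ are also neighbors of $a$. As the corner was not
  discarded, the pair $b',w$ does not split $(a,b,c')$ at $a$, and the pair
  $c',w$ does not split $(a,b',c)$ at $a$. Therefore
  \[ [a,a^+,b,b',w]=[a,a^+,c',b',w]=[a,a^+,c',c,w]=-[a,a^+,c,c',w]. \]
  By Lemma~\ref{l:factor}, the first term equals $\beta\varepsilon_{ab}$ and the
  last equals $-\gamma\varepsilon_{ac}$. Repeating the argument at $b$ and at
  $c$, we obtain
  \[ \beta\varepsilon_{ab}=-\gamma\varepsilon_{ac},\qquad
     \gamma\varepsilon_{bc}=-\alpha\varepsilon_{ab},\qquad
     \alpha\varepsilon_{ac}=-\beta\varepsilon_{bc}. \]
  Multiplying these three equations gives $1=-1$.
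\end{proof}

\section{Geometric consequences}

We now drop the general position assumption. Let $P$ be any $4$-polytope with
$n$ vertices.

\subsection{Facets}

For a vertex $v$, let $I_v$ be the bipartite incidence graph between the facets
containing $v$ and the vertices other than $v$.

\begin{obs}\label{o:planar}
  The graph $I_v$ is planar.
\end{obs}
\begin{proof}
  Project from $v$ onto the vertex figure at $v$, which is a $3$-polytope. No
  three vertices are collinear, so the other vertices have distinct images. A
  facet $F$ containing $v$ becomes a boundary polygon, which contains the image
  of a vertex $u$ exactly when $u\in F$. Join a generic interior point of each
  polygon to the images that it contains. This draws $I_v$, apart from its
  isolated vertices, on a $2$-sphere without crossings.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:erickson}]
  Fix $K\ge5$. A bipartite planar graph has at most twice as many edges as
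  vertices, so Observation~\ref{o:planar} gives $\sum_{F\ni v}(|F|-3)\le2n$.
  Summing over $v$ yields $\sum_F|F|(|F|-3)\le2n^2$, and hence
  \begin{equation}\label{e:large}
    \sum_{|F|>K}|F|\le\frac{2n^2}{K-2}.
  \end{equation}

  Let $\F$ be the family of facets $F$ with $5\le|F|\le K$, and choose five
  vertices $v_1(F),\dots,v_5(F)$ in each. Fix an index $i$ and a pair $\{j,l\}$
  of other indices; there are $30$ choices. For a vertex $v$, form the
  multigraph with an edge $v_j(F)v_l(F)$ for every $F\in\F$ with $v_i(F)=v$. It
  is planar by Observation~\ref{o:planar}. Its edges have multiplicity at most
  $2$, since three vertices lie in at most two common facets. Every simple
  planar graph has a vertex of degree at most $5$, so the multigraph can be
  oriented with all outdegrees at most $10$. If the edge of $F$ has tail $u$,
  we say that $F$ \emph{claims} the pair $\{v,u\}$.

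  Do this for all $i$, $\{j,l\}$ and $v$. Each pair of vertices is then claimed
  by at most $30\cdot2\cdot10=600$ facets. Among the five chosen vertices of
  $F$, any two pairs that $F$ does not claim are disjoint. So some three of
  them form a triple $T_F$ all of whose pairs are claimed by $F$. For each $F$,
  fewer than $1800$ other facets $F'$ satisfy $|T_F\cap T_{F'}|\ge2$. We can
  thus select greedily at least $|\F|/1800$ facets whose triples pairwise share
  at most one vertex.

  Now keep each vertex of $P$ independently with probability $1/2$. With
  probability at least $2^{-K}$, the kept vertices of a selected facet $F$ are
  exactly those of $T_F$. In that case the hyperplane of $F$ shows that $T_F$
  is a triangle of the convex hull of the kept vertices. Taking expectations,
  we get $|\F|\le1800\cdot2^K\tau(n)$. Together with~\eqref{e:large}, this gives
  \[ \sum_{F\text{ degenerate}}|F|\ \le\ 1800\,K\,2^K\,\tau(n)+\frac{2n^2}{K-2}. \]
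  Since $K$ is arbitrary, the statement follows from Theorem~\ref{t:triangles}.
\end{proof}

\subsection{Edges}

\begin{proof}[Proof of Theorem~\ref{t:edges}]
  A facet $F$ has at most $3|F|$ edges and at most $2|F|$ two-dimensional
  faces. Counting incidences between facets and two-dimensional faces,
  Theorem~\ref{t:erickson} gives $2f_2=4f_3+o(n^2)$. Euler's relation
  $f_1=f_0+f_2-f_3$ then gives $f_1=f_3+o(n^2)$.

  Take a maximal family of edge-disjoint triangles and color their edges red.
  There are $o(n^2)$ red edges, and every triangle has one. The graph of a
  vertex figure is planar, so at a vertex with $d$ red edges, at most $3d$
  triangles contain two of them. Hence only $o(n^2)$ triangles have more than
  one red edge.

  Call a facet \emph{clean} if it is a tetrahedron each of whose triangles has
  exactly one red edge. A clean facet has exactly two red edges, and they are
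  disjoint. Let $E$ be the set of edges that are not red and lie only in clean
  facets. By the previous paragraph and Theorem~\ref{t:erickson}, we have
  $|E|=f_1-o(n^2)$.

  For $e=ab\in E$, list the facets around $e$ cyclically as $abc_ic_{i+1}$, for
  $i$ modulo $d(e)$. Exactly one of $ac_i$ and $bc_i$ is red. The choice
  alternates with $i$, because the red edges of a clean facet are disjoint. So
  $d(e)$ is even, and $d(e)\ge4$. A clean facet has at most four edges in $E$,
  which gives
  \[ \sum_{e\in E}\bigl(d(e)-4\bigr)\le4f_3-4|E|=o(n^2). \]
  The terms on the left are nonnegative integers, so all but $o(n^2)$ of them
  vanish.
\end{proof}

\end{document}
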